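\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{mechanism}{Mechanism}
\newcommand{\avgopt}{\mathit{AvgOpt}}

\title{Incentive-Compatible Kidney Exchange by Stitching a Cycle:\\ A Short Proof of a Theorem of Blum and G\"olz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In multi-hospital kidney exchange, a mechanism has to find a long path from an altruistic donor in a directed graph whose nodes belong to self-interested hospitals. A hospital can conceal nodes, and it can take over the path once the path reaches it. Blum and G\"olz (EC 2021) showed that, once a few random edges are added between hospitals, these manipulations can be made almost useless while nearly matching every path whose visits to each hospital are long on average.

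We give a short, self-contained proof of their theorem. Our mechanism caps the number of visits to each hospital, and we show that one path within the caps is nearly best for all hospitals at once. To obtain it, we first stitch a cycle and only then connect the altruist, using a benchmark path as a guide. The proof needs no graph search, and its only probabilistic step is one union bound. As a result, it also works when an adversary adds edges between hospitals after seeing the random ones, a case that Blum and G\"olz left open.
\end{abstract}

\section{Introduction}

An altruistic kidney donor can start a chain of transplants, in which each patient receives a kidney and her own, incompatible donor gives to the next patient. Such a chain is a path in the directed graph of compatibilities among patient--donor pairs. Long chains typically need pairs from several hospitals, but each hospital cares mainly about its own patients. It may withhold pairs from the exchange, or it may cut a running chain short and continue it in house. A mechanism under which neither move pays off, alone or combined, is called \emph{matching-time incentive compatible}.

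Blum and G\"olz~\cite{BG21} introduced this notion and showed that it conflicts with high welfare on worst-case graphs. Their main theorem resolves the conflict in a semi-random model, in which every possible edge between two hospitals is added to a worst-case graph with a small probability $p$. This paper gives a simpler proof of that theorem.

\subsection{Our Techniques and Results}

The basic tool, which we take from~\cite{BG21}, is \emph{stitching}. If $pt^2$ is large, then two given long paths in different hospitals are probably joined by an edge from the last $t$ nodes of one to the first $t$ nodes of the other. One can therefore select long paths inside the hospitals and concatenate them at little loss.

What makes the original proof long is the start of the chain. The altruist need not lie on a selected path, and a route from the altruist may damage the paths that are still to be stitched. Blum and G\"olz handle this with a truncated graph search that shortens the selected paths as it runs and then calls one of two stitching procedures. Their probability bound has to track which edges the search has examined, and their incentive analysis has to follow each way in which it can end. Three changes let us do without all of this.

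\begin{description}
\item[Stitch a cycle first.] We close the selected paths into a cycle, ignoring the altruist. Wherever a route from the altruist first touches the cycle, it can continue through all of the cycle's nodes. Nothing needs repair.
\item[Reach the cycle along a benchmark path.] The route to the cycle does not have to be short. It only has to enter each hospital few times, and benchmark paths do so by definition. We follow one until it reaches the start of a long path inside a hospital, from where one random edge leads to the cycle.
\item[Specify the output.] The mechanism may return any path that respects a cap on the visits to each hospital and nearly meets a target for each hospital. Hiding nodes cannot raise a cap, and diverting cannot add a visit. The incentive analysis thus never looks at how the path was built.
\end{description}

The result is Theorem~8 of~\cite{BG21}, as stated in their introduction, with a new mechanism as its witness. The terms are defined in Section~\ref{sec:model}.

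\begin{theorem}\label{thm:main}
Suppose that $s$ and $p$ depend on $n$ and satisfy $ps^2\in\omega(\log^5 n)$. There is a deterministic mechanism, depending only on $s$, with the following guarantee on every sequence of instances, for any number of hospitals. With probability $1-o(1)$, the path $\pi$ returned under truthful reports satisfies
\[
|\pi|\ge(1-o(1))\,|\avgopt^s|
\qquad\text{and}\qquad
u_i(\pi')\le(1+o(1))\,u_i(\pi)
\]
simultaneously for all hospitals $i$ and all paths $\pi'$ obtainable by hiding nodes, diverting, or both.
\end{theorem}

Section~\ref{sec:proof} contains the mechanism and the entire proof. Section~\ref{sec:alt} lists extensions that the same proof gives, and Section~\ref{sec:discussion} concludes.

\subsection{Related Work}

Hospital incentives in exchanges with short cycles have been studied on random graphs~\cite{AR14,TP15}, on worst-case graphs~\cite{AFKP15}, and on worst-case graphs with random ownership~\cite{BCH17}. Limits on the number of segments per country appear as feasibility constraints in international kidney exchange~\cite{BGM19,CMPZ25}. Semi-random graph models go back to Blum and Spencer~\cite{BS95}; for adversaries that act after the random choices, see Feige and Kilian~\cite{FK01}.

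The closest work is~\cite{BG21}, which contains the only earlier proof of Theorem~\ref{thm:main} that we know of. We assume none of its lemmas, but we reuse several of its ideas. One is stitching, for which Blum and G\"olz point to a precursor by Dickerson and Sandholm~\cite{DS17}. Our numbers $Lk_i$ and $T_i$ are, for $L=\log n$, their number and total length of selected paths. Also theirs are the preparation of these paths by discarding and splitting, their arrangement in an alternating circular order, and the averaging argument showing that a few extra segments are worth little. We obtain the circular order by the reversal argument familiar from Ore's theorem on Hamilton cycles~\cite{Ore60}. Our contribution consists of the three changes listed above.

\section{Model}\label{sec:model}

We work in the model of~\cite{BG21}. An instance consists of a directed base graph on $n$ nodes, a partition of the nodes into hospitals $V_i$, an \emph{altruist} $\alpha\in V_a$, and a probability $p$. Each ordered pair of nodes from different hospitals is added as an edge independently with probability $p$, which yields the \emph{compatibility graph} $G$. Edges inside a hospital are \emph{internal} and are never random. The other edges are \emph{hops}.

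Paths are simple, and $|\pi|$ is the number of nodes of $\pi$. A path is \emph{internal} if it has no hop, and the \emph{segments} of a path are its maximal internal subpaths. The \emph{utility} $u_i(\pi)$ of hospital $i$ is the number of nodes of $\pi$ in $V_i$. A \emph{high-averages path} is a path from $\alpha$ whose segments in each visited hospital have average length at least $s$. The benchmark $\avgopt^s$ is a longest high-averages path in $G$, or the empty path if there is none.

A mechanism receives a reported graph, together with the owners of its nodes and the identity of $\alpha$, and returns a path from $\alpha$ in that graph. It knows neither $p$ nor which edges are random. Under truthful reports, it receives $G$. A hospital can \emph{hide} any of its nodes other than $\alpha$. It can also \emph{divert} the returned path: it cuts the path at one of its own nodes and continues from there along any internal path of $G$ that avoids the earlier nodes, possibly through hidden nodes.

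It costs nothing to allow more. An \emph{outcome} is any path obtained by running the mechanism on an arbitrary subgraph $H\subseteq G$ containing $\alpha$, optionally followed by a diversion. We prove Theorem~\ref{thm:main} for all outcomes $\pi'$.

\section{A Simple Matching-Time Incentive-Compatible Mechanism}\label{sec:proof}

\subsection{The Mechanism}

Fix an integer $L\ge6$ with $L^2\le s$; we will take $L=\lfloor\ln s\rfloor$. Let $f_i(k)$ be the largest number of nodes covered by at most $k$ disjoint internal paths in $V_i$. The function $f_i$ is nondecreasing. Keeping only the longest paths of a family shows that
\begin{equation}\label{eq:avg}
f_i(k)/k\ \text{ is nonincreasing for } k\ge1.
\end{equation}
Let $m_i$ be the largest integer $m\ge0$ with $f_i(m)\ge sm$, and put
\[
k_i=\min\Big(m_i,\ \sum_{j\ne i}m_j\Big),\qquad T_i=f_i(Lk_i).
\]
A path from $\alpha$ is \emph{$c$-bounded} if it has at most $ck_i$ segments in each hospital $i$. It is \emph{acceptable} if it is $(L+3)$-bounded and gives each hospital $i$ utility at least $(1-4/L)\,T_i$. A graph is \emph{cooperative} if it contains a high-averages path with at least one hop.

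\begin{mechanism}\label{mech}
If the reported graph is cooperative and contains an acceptable path, return an acceptable path. Otherwise, return a longest internal path from $\alpha$.
\end{mechanism}

The mechanism evaluates these definitions on the reported graph and breaks ties by any fixed rule. In the analysis, $f_i$, $m_i$, $k_i$ and $T_i$ always refer to $G$. They depend only on internal edges, so they are not random. They satisfy
\begin{equation}\label{eq:quota}
T_i\ge sk_i\qquad\text{and}\qquad k_i\le\sum_{j\ne i}k_j.
\end{equation}
Indeed, $T_i\ge f_i(k_i)\ge sk_i$ by~\eqref{eq:avg}, since $k_i\le m_i$. The second inequality is immediate if $k_j=m_j$ for all $j\ne i$. Otherwise, some $j\ne i$ has $k_j=\sum_{\ell\ne j}m_\ell\ge m_i\ge k_i$.

\subsection{Proof of the Main Result}

We show that benchmark paths have few segments (Lemma~\ref{lem:bench}), that an acceptable path is likely to exist when it is needed (Lemma~\ref{lem:exists}), and that this implies both guarantees (Lemma~\ref{lem:guarantees}).

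\begin{lemma}\label{lem:bench}
Every high-averages path with a hop is $2$-bounded.
\end{lemma}
\begin{proof}
Let the path have $b_i$ segments in $V_i$. They cover at least $sb_i$ nodes, so $b_i\le m_i$. Each of them is adjacent to a segment of another hospital, and no segment has more than two neighbors. Hence $b_i\le2\sum_{j\ne i}b_j\le2\sum_{j\ne i}m_j$. Together, these bounds give $b_i\le2k_i$.
\end{proof}

\begin{lemma}\label{lem:exists}
Let $t=\lfloor s/L^2\rfloor$. With probability at least $1-4n^2e^{-pt^2}$, the graph $G$ is not cooperative or contains an acceptable path.
\end{lemma}
\begin{proof}
\emph{Pieces.} In each hospital $i$, take at most $Lk_i$ disjoint internal paths covering $T_i$ nodes, and discard those with fewer than $2t$ nodes. This loses at most $2tLk_i$ nodes. Since $T_i\ge tL^2k_i$ by~\eqref{eq:quota} and $L\ge6$, at least $4tLk_i$ nodes remain. So, as long as there are fewer than $Lk_i$ paths, we can split one of them into two paths of at least $2t$ nodes each. We end with exactly $Lk_i$ paths, which we call \emph{pieces}. The first $t$ nodes of a piece are its \emph{head}, and the last $t$ nodes are its \emph{tail}.

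\smallskip
\emph{Random edges.} For every node $v$ at which some internal path with $t$ nodes starts, fix one such path $P_v$. Call the heads, the tails and the paths $P_v$ \emph{ports}. There are at most $2n$ ports, all chosen without looking at any hop. By a union bound, with probability at least $1-4n^2(1-p)^{t^2}\ge1-4n^2e^{-pt^2}$,
\begin{equation}\label{eq:ports}
\text{every port has an edge to every port of every other hospital.}\tag{$*$}
\end{equation}
Assume~\eqref{eq:ports}, and assume that $G$ has a high-averages path $B$ with a hop. By Lemma~\ref{lem:bench}, every hospital visited by $B$ has $k_i\ge1$, so at least two hospitals own pieces.

\smallskip
\emph{The cycle.} Arrange all pieces, say $K$ of them, around a circle so that as few consecutive pairs as possible have a common owner. Suppose that consecutive pieces $X,X'$ both belong to hospital $i$. Then at most $2Lk_i-1$ consecutive pairs involve $i$, which is less than $K$ by~\eqref{eq:quota}. So there are consecutive pieces $Y,Y'$ outside $V_i$. Reversing the order of the pieces from $X'$ to $Y$ replaces the pairs $X,X'$ and $Y,Y'$ by $X,Y$ and $X',Y'$, contradicting minimality. Thus consecutive pieces have different owners.

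By~\eqref{eq:ports}, there is an edge from the tail of each piece to the head of the next. These edges stitch the pieces into a simple cycle $C$ with exactly $Lk_i$ hops into each $V_i$. The cycle contains the last node of every head, and it misses at most $2t$ nodes of each piece. It therefore contains at least $T_i-4tLk_i\ge(1-4/L)\,T_i$ nodes of $V_i$.

\smallskip
\emph{Reaching the cycle.} Some segment of $B$ has at least $s\ge t$ nodes; let $v$ be its first node. By~\eqref{eq:ports}, an edge $e$ leads from $P_v$ to the head of a piece in another hospital. Walk from $\alpha$ along $B$ to $v$, along $P_v$ to $e$, across $e$, and along that head to its last node, which lies on $C$. Take a shortest path from $\alpha$ to $C$ that uses only edges of this walk. It meets $C$ only in its last node, so it extends around $C$ to a path $\pi$ containing every node of $C$.

It remains to count the segments of $\pi$ in $V_i$. Each starts at $\alpha$ or is entered by a hop of $B$, a hop of $C$, or $e$. The altruist and the hops of $B$ together account for at most $2k_i$ segments, by Lemma~\ref{lem:bench}. The hops of $C$ account for at most $Lk_i$. The edge $e$ accounts for at most one, and only if $i$ owns a piece, in which case $k_i\ge1$. Hence $\pi$ is $(L+3)$-bounded, and so it is acceptable.
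\end{proof}

\begin{lemma}\label{lem:guarantees}
Suppose that $G$ is not cooperative or contains an acceptable path, and let $\pi$ be the path that Mechanism~\ref{mech} returns on $G$. Then, for every outcome $\pi'$ and every hospital $i$,
\[
|\pi|\ge\Big(1-\frac4L\Big)\,|\avgopt^s|
\qquad\text{and}\qquad
u_i(\pi')\le\frac{L+3}{L-4}\,u_i(\pi).
\]
\end{lemma}
\begin{proof}
If $G$ is not cooperative, then neither is any subgraph. So every outcome is an internal path from $\alpha$, as is $\avgopt^s$ unless it is empty. Since $\pi$ is a longest such path, both claims hold.

If $G$ is cooperative, then $\pi$ is acceptable, so $u_i(\pi)\ge(1-4/L)\,T_i$ for all $i$. Moreover, $k_a\ge1$ by Lemma~\ref{lem:bench}, so internal paths from $\alpha$ are $1$-bounded. Thus $\avgopt^s$ is $2$-bounded, whether or not it has a hop. This gives $u_i(\avgopt^s)\le f_i(2k_i)\le T_i$, and summing over $i$ proves the first claim.

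Passing to a subgraph cannot increase any $f_j$, hence any $m_j$, hence any $k_j$. So on every subgraph, in either branch, the mechanism returns a path that is $(L+3)$-bounded with respect to $G$. A diversion creates no new segment. By~\eqref{eq:avg}, every outcome therefore satisfies
\[
u_i(\pi')\le f_i\big((L+3)k_i\big)\le(1+3/L)\,T_i,
\]
where all three terms are zero if $k_i=0$. This proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use Mechanism~\ref{mech} with $L=\lfloor\ln s\rfloor$, and return a longest internal path from $\alpha$ if $L<6$. Since $p\le1$, we have $s\to\infty$ and hence $L\to\infty$. It thus suffices that the hypothesis of Lemma~\ref{lem:guarantees} holds with probability $1-o(1)$. If $s>n$, then $G$ is never cooperative. If $s\le n$, then $pt^2\ge ps^2/(4\ln^4n)\in\omega(\log n)$, so the failure probability in Lemma~\ref{lem:exists} tends to zero.
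\end{proof}

\section{Alternative Modeling Assumptions}\label{sec:alt}

Blum and G\"olz also consider a stronger adversary, who fixes the internal edges, sees the random edges, and then adds further edges between hospitals before the benchmark is computed. They call this model ``IRAB'' \cite[Section~6]{BG21}. Such an adversary can mislead their graph search, and they leave the high-averages benchmark open in this model.

\begin{corollary}
Theorem~\ref{thm:main} also holds in the IRAB model.
\end{corollary}
\begin{proof}
The pieces and ports depend only on the internal edges, and adding hops preserves~\eqref{eq:ports}. The rest of the argument is deterministic and applies to the final graph.
\end{proof}

Blum and G\"olz note that their guarantees survive if a hospital can hide edges. The same is true here, because an outcome may come from any subgraph of $G$. For the same reason, no hospital gains more than a factor of $1+o(1)$ even when several hospitals misreport together. In addition, approximate individual rationality holds for every realization of the random edges. Under truthful reports, the altruist's owner receives either its longest internal path from $\alpha$ or utility at least $(1-4/L)\,T_a\ge(1-4/L)\,f_a(1)$.

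Finally, if $L$ may be chosen with knowledge of $n$ and $p$, then $ps^2\in\omega(\log n)$ suffices. For $L=\lfloor(ps^2/\ln n)^{1/5}\rfloor$, we have $L\to\infty$ and, for large $n$, both $L^2\le s$ and $pt^2\ge(L/4)\ln n$. Lemmas~\ref{lem:exists} and~\ref{lem:guarantees} then apply as before. Blum and G\"olz make a similar remark about their simpler mechanism, which has a weaker benchmark and does not guard against diversions.

\section{Discussion}\label{sec:discussion}

The proof gives a short explanation of why a few random edges help. Once the number of visits to each hospital is capped, the hospitals have almost nothing to compete over: in a cooperative graph, a single path gives each of them nearly the most that its cap allows. The benchmark and all manipulations stay within the caps, so this one fact yields both welfare and incentives.

Like the original theorem, ours makes no claim about running time. Both mechanisms solve NP-hard path problems inside the hospitals, and ours also solves such problems on the whole reported graph. It would be interesting to know whether the guarantee in the IRAB model can be achieved in polynomial time, given an oracle for the problems inside each hospital.

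\end{document}
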